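# A short proof of convergence to the linear diffusive profile near planar Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhang and Zhao proved that localized vorticity perturbations of planar Couette flow, of any size, converge at the rate $t^{-1/2}$ to a multiple of the fundamental solution of the linearized equation. We give a short proof that uses neither hypocoercivity nor quantitative bounds on derivatives of the solution. The resulting estimate loses no weight, needs no waiting time, and has a smaller power of the Reynolds number. The same argument gives convergence for all integrable data.

## 1. Introduction

The vorticity of a perturbation of the Couette flow $(y,0)$ on $\mathbb R^2$ satisfies

$$
\partial_t\omega+y\partial_x\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=K*\omega,\qquad K(z)=\frac{z^\perp}{2\pi|z|^2},\tag{1}
$$

where $z=(x,y)$. Following [LZZ], put

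$$
X=\frac{x}{\sqrt{\nu t(1+\frac{t^2}3)}},\qquad
Y=\frac{(1+\frac{t^2}3)y-\frac t2x}{\sqrt{\nu t(1+\frac{t^2}3)(1+\frac{t^2}{12})}},\qquad
\omega(t,x,y)=\frac{\Omega(t,X,Y)}{\nu t\sqrt{1+\frac{t^2}{12}}}.\tag{2}
$$

In these variables the fundamental solution of the linearized equation is $G=\frac1{4\pi}e^{-(X^2+Y^2)/4}$. We write

$$
\|F\|_{L^2(m)}=\|(1+X^2+Y^2)^{m/2}F\|_{L^2},\qquad M=\int\Omega(1).
$$

As in [LZZ], data are prescribed at $t=1$. A *solution* is a function $\omega\in C([1,\infty);L^{4/3})$ satisfying Duhamel's formula (10) below. This class contains the solutions of [LZZ]. The routine proof of existence and uniqueness in it is in the Appendix.

### Previous results

Without the shear, Gallay and Wayne [GW2] proved convergence to the Oseen vortex for all integrable data. For small perturbations of Couette flow on $\mathbb R^2$, see [WW] and [LLZ]. For large perturbations, the best result I know is the main theorem of Liu, Zhang and Zhao.

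**Theorem A** ([LZZ, Theorem 1.3]). *Let $m\ge3$, $m_0>\frac72m$, $\epsilon>0$ and $\Omega(1)\in L^2(m_0)$. Put $R_0=1+\nu^{-1}\|\Omega(1)\|_{L^2(m_0)}$ and $a=(m+1)/(1-\frac{7m}{2m_0})$. Then*

$$
\|\Omega(t)-MG\|_{L^2(m)}\le C_{m,m_0,\epsilon}\,R_0^{\,8a-1+\epsilon}\,t^{-1/2}\,\|\Omega(1)\|_{L^2(m_0)}
\quad\text{for } t\ge C_{m,m_0,\epsilon}R_0^{\,7a+\epsilon}.
$$

Their proof has four parts:

1. weighted bounds on $\Omega$ that grow in time;
2. weighted $H^2$ bounds, obtained from an eight-term hypocoercive functional;
3. semigroup estimates for a limiting Fokker–Planck operator;
4. a perturbation argument started at a large time.

The later half-plane paper [LMZ] follows the same strategy for its nonlinear estimates. I know of no other proof of Theorem A.

### What is new

**Theorem 1.** *Let $m\ge3$, $\Omega(1)\in L^2(m)$ and $R=1+\nu^{-1}\|\Omega(1)\|_{L^1}$. Then for all $t\ge1$,*

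$$
\|\Omega(t)\|_{L^2(m)}\le C_m\,R^{m+2}\,\|\Omega(1)\|_{L^2(m)},\tag{3}
$$

$$
\|\Omega(t)-MG\|_{L^2(m)}\le C_m\,R^{m+5}\,t^{-1/2}\,\|\Omega(1)\|_{L^2(m)}.\tag{4}
$$

Estimate (4) contains Theorem A, because $\|\Omega(1)\|_{L^2(m)}\le\|\Omega(1)\|_{L^2(m_0)}$, $R\le CR_0$ and $m+5\le 8m+7\le 8a-1$.

**Theorem 2.** *If $\omega(1)\in L^1\cap L^{4/3}$, then $\|\Omega(t)-MG\|_{L^1}\to0$ as $t\to\infty$. In particular, this holds for every mild solution $\omega\in C([0,\infty);L^1)\cap C((0,\infty);L^\infty)$.*

Estimate (3) and Theorem 2 answer two questions listed as open in [LZZ, §1.2]: whether the growth in their a priori bound can be improved, and how general $L^1$ solutions behave.

Two observations make the proof short.

* Nash's argument, which ignores the shear, gives $\|u(t)\|_\infty\lesssim Rt^{-1/2}$ for large $t$ when $\nu=1$. So the nonlinearity is a small perturbation on $[(1-\delta)t,t]$ if $\delta$ is a small multiple of $R^{-2}$. Linear smoothing on this one interval improves the bound to $R^3t^{-1}$.
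* We use the exact linear propagator instead of its large-time limit. The only error term is then $\operatorname{div}(u\omega)$, and its derivative falls on a Gaussian. The $H^2$ bounds of [LZZ] are therefore not needed, and we do not reprove them.

The other ingredients are classical. The first step of Lemma 3 is Nash's argument [N]. The explicit propagator goes back to Kelvin [Ke] and Kolmogorov [Ko]. Lemmas 4 and 5 are sheared analogues of the weighted estimates in [GW1, GW2]. The identity $\int u\omega=0$ is the one behind conservation of impulse. No result of [LZZ] is used.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm. Constants in $\lesssim$ and $\simeq$ depend at most on $m$.

**Reductions.** The function $\omega(t,\sqrt\nu z)$ solves (1) with viscosity $1$, and its profile is $\Omega/\nu$. So we assume $\nu=1$.

It suffices to prove Theorem 1 for Schwartz data. Indeed, approximate $\Omega(1)$ in $L^2(m)$ by Schwartz functions. The solutions converge in $L^{4/3}$ at each time (see the Appendix), so (3) and (4) pass to the limit by Fatou's lemma.

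For Schwartz data the solution stays in the Schwartz class, which justifies the computations below. Its $L^p$ norms are nonincreasing, because the drift is divergence free.

**An interpolation inequality.** We have

$$
\|f\|_2+\|K*f\|_\infty\lesssim\|f\|_1^{1/3}\|f\|_4^{2/3}.\tag{5}
$$

For the first term this is Hölder's inequality. For the second, splitting $K$ at $|z|=r$ gives $\|K*f\|_\infty\lesssim r^{1/2}\|f\|_4+r^{-1}\|f\|_1$, and we optimize in $r$.

**The linear flow.** Let $S(\tau)$ be the solution operator of $\partial_tf+y\partial_xf=\Delta f$. Integration along characteristics in Fourier variables gives

$$
\widehat{S(\tau)f}(\xi,\eta)=e^{-Q_\tau(\xi,\eta)}\hat f(\xi,\eta+\tau\xi),\qquad
Q_\tau(\xi,\eta)=\int_0^\tau\big(\xi^2+(\eta+r\xi)^2\big)\,dr .
$$

The inverse of the quadratic form $Q_\tau$, and the square root of $\det Q_\tau$, are

$$
|z|_\tau^2=\frac{(x-\tau y/2)^2}{\tau+\tau^3/12}+\frac{y^2}{\tau},\qquad d_\tau=\tau\sqrt{1+\tau^2/12}.
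$$

Since $Q_\tau$ increases with $\tau$, the norm $|z|_\tau$ decreases with $\tau$. In the variables (2), $|z|_t^2=X^2+Y^2$ and $dz=d_t\,dX\,dY$.

With $B_\tau(x,y)=(x+\tau y,y)$, Fourier inversion gives

$$
S(\tau)f=G_\tau*(f\circ B_{-\tau}),\qquad G_\tau(z)=\frac{1}{4\pi d_\tau}e^{-|z|_\tau^2/4},\qquad S(t-1)G_1=G_t.\tag{6}
$$

(The displayed definition of $S$ in [LZZ] omits the composition with $B_{-\tau}$. It is needed for $S$ to solve the linear equation.)

Define $S_j(\tau)f=k_j*(f\circ B_{-\tau})$ for $j=0,1,2$, where

$$
k_0=G_\tau,\qquad k_1=\tau^{1/2}\partial_xG_\tau,\qquad k_2=\tau^{1/2}(\tau\partial_x+\partial_y)G_\tau .
$$

Then $S_0=S$, and the chain rule gives

$$
S(\tau)\operatorname{div}F=\tau^{-1/2}\big(S_1(\tau)F_1+S_2(\tau)F_2\big).\tag{7}
$$

The vectors $\tau^{1/2}(1,0)$ and $\tau^{1/2}(\tau,1)$ have $|\cdot|_\tau$-length at most $2$. Thus, in coordinates orthonormal for $|\cdot|_\tau$, each $d_\tau k_j$ is either the fixed Gaussian $G$ or its derivative along a vector of length at most $2$. Hence, for all $z,h\in\mathbb R^2$,

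$$
|k_j(z)|\lesssim d_\tau^{-1}e^{-|z|_\tau^2/8},\qquad
|h\cdot\nabla k_j(z)|\lesssim|h|_\tau\,d_\tau^{-1}e^{-|z|_\tau^2/8}.\tag{8}
$$

In particular $\|k_j\|_p\lesssim d_\tau^{1/p-1}$. Since $d_\tau\gtrsim\tau^2$, Young's inequality gives

$$
\|S(\tau)f\|_4\lesssim\tau^{-3/2}\|f\|_1,\qquad
\|S(\tau)\operatorname{div}F\|_p\lesssim\tau^{-1/2}\|F\|_p\quad(1\le p\le\infty).\tag{9}
$$

Finally, Duhamel's formula for (1) reads

$$
\omega(t)=S(t-t_0)\omega(t_0)-\int_{t_0}^tS(t-s)\operatorname{div}(u\omega)(s)\,ds,\qquad t_0\le t.\tag{10}
$$

## 3. Enhanced decay for data of any size

Equation (1) is autonomous, so in this section we may start at time $0$.

**Lemma 3.** *Let $\omega$ be a nonzero Schwartz solution on $[0,\infty)$. Put $\Gamma=\|\omega(0)\|_1$ and $R=1+\Gamma$. Then for $t>0$,*

$$
\|u(t)\|_\infty\lesssim\Gamma t^{-1/2},\qquad
\|\omega(t)\|_2+\|u(t)\|_\infty\lesssim\Gamma R^2t^{-1}.
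$$

*Proof.* Let $E=\|\omega\|_4^4$, so that $E'=-3\|\nabla(\omega^2)\|_2^2$. Apply Nash's inequality $\|f\|_2^2\lesssim\|f\|_1\|\nabla f\|_2$ to $f=\omega^2$, and then use (5):

$$
E\lesssim\|\omega\|_2^2\,\|\nabla(\omega^2)\|_2\lesssim\Gamma^{2/3}E^{1/3}\|\nabla(\omega^2)\|_2 .
$$

Hence $E'\le-c\,\Gamma^{-4/3}E^{4/3}$, and so $\|\omega(t)\|_4\lesssim\Gamma t^{-3/4}$. The first claim follows from (5).

Now fix $T>0$ and let $N_T=\sup_{0<t\le T}t^{3/2}\|\omega(t)\|_4$, which is finite. For $t\le T$ and $0<\delta\le\frac12$, use (10) with $t_0=(1-\delta)t$. By (9) and the first claim,

$$
\|\omega(t)\|_4\lesssim(\delta t)^{-3/2}\Gamma+\int_{(1-\delta)t}^t(t-s)^{-1/2}\cdot\Gamma s^{-1/2}\cdot N_Ts^{-3/2}\,ds .
$$

Thus, for an absolute constant $C_0\ge1$,

$$
N_T\le C_0\,\delta^{-3/2}\Gamma+C_0\,\delta^{1/2}\Gamma N_T .
$$

Take $\delta=(2C_0R)^{-2}$. The last term is then at most $N_T/2$, so $N_T\lesssim\Gamma R^3$ for every $T$. That is, $\|\omega(t)\|_4\lesssim\Gamma R^3t^{-3/2}$. The second claim follows from (5). ∎

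## 4. A uniform weighted bound

For $t\ge1$ define

$$
\rho_t(z)=\Big(\frac{(x-ty)^2}{t^3}+\frac{y^2}{t}\Big)^{1/2},\qquad
\|f\|_{[t]}=t\,\|(1+\rho_t)^mf\|_2 .
$$

Both $\rho_t(z)$ and $|z|_t$ are comparable to $t^{-3/2}|x|+t^{-1/2}|y|$, and $d_t\simeq t^2$. Therefore

$$
\|\Omega(t)\|_{L^2(m)}\simeq\|\omega(t)\|_{[t]},\qquad
\|\Omega(t)-MG\|_{L^2(m)}\simeq\|\omega(t)-MG_t\|_{[t]}.\tag{11}
$$

Since $m>2$, we have $\|(1+\rho_t)^{1-m}\|_2\simeq t$. The Cauchy–Schwarz inequality then gives

$$
\|(1+\rho_t)f\|_1\lesssim\|f\|_{[t]}.\tag{12}
$$

We use $\rho_t$ because $x-ty$ and $y$ are constant along the Couette flow. This gives

$$
(\partial_t+y\partial_x)\rho_t^2\le-\frac{\rho_t^2}{t},\qquad
\rho_t\circ B_{t-s}\le\Big(\frac st\Big)^{1/2}\rho_s\quad(1\le s\le t).\tag{13}
$$

Let $\omega$ be a nonzero Schwartz solution on $[1,\infty)$. Put $A=\|\omega(1)\|_{[1]}$ and $R=1+\|\omega(1)\|_1$. By (12), $\|\omega(1)\|_1\lesssim A$. Lemma 3, started at time $1$, gives for $t>1$

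$$
\|u(t)\|_\infty\lesssim\frac{R}{\sqrt{t-1}},\qquad
\|u(t)\|_\infty\lesssim\frac{R^3}{\sqrt{t(t-1)}},\qquad
t\|\omega(t)\|_2\lesssim R^2A.\tag{14}
$$

For $t\le2$, the second bound follows from the first, and the third from $\|\omega(t)\|_2\le\|\omega(1)\|_2$.

**Lemma 4.** *For all $t\ge1$, $\ \|\omega(t)\|_{[t]}\lesssim R^{m+2}A$.*

*Proof.* By (14), we can fix $N\simeq R^2A$ with $N\ge A$ and $N\ge\sup_{t\ge1}t\|\omega(t)\|_2$. Put

$$
I_q(t)=\frac{t^2}{N^2}\int\rho_t^{\,q}\,\omega^2\,dz,\qquad \ell=(1+I_{2m})^{1/(2m)} .
$$

Then $\ell\ge1$ and $\ell(1)\le2$. Since $I_0\le1$, Hölder's inequality gives $I_q\le\ell^{\,q}$ for $0\le q\le2m$.

Let $\phi=\rho_t^{2m}$. Integration by parts gives

$$
\frac d{dt}\int\phi\,\omega^2=\int\big(\partial_t\phi+y\partial_x\phi+u\cdot\nabla\phi+\Delta\phi\big)\omega^2-2\int\phi\,|\nabla\omega|^2 .
$$

By (13), $\partial_t\phi+y\partial_x\phi\le-m\phi/t$. Also, $\rho_t(z)=|L_tz|$ for a matrix $L_t$ whose entries are at most $t^{-1/2}$ in absolute value. So $|\nabla\phi|\lesssim t^{-1/2}\rho_t^{2m-1}$ and $|\Delta\phi|\lesssim t^{-1}\rho_t^{2m-2}$. Consequently

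$$
tI_{2m}'\le(2-m)I_{2m}+Ct^{1/2}\|u\|_\infty I_{2m-1}+CI_{2m-2}.
$$

Substitute $I_{2m}=\ell^{2m}-1$ and divide by $2m\ell^{2m-1}$. With $\kappa=\frac{m-2}{2m}\in(0,\frac12)$, we obtain

$$
t\ell'+\kappa\ell\lesssim1+t^{1/2}\|u\|_\infty\lesssim R\,t^{1/2}(t-1)^{-1/2}.
$$

Hence $(t^\kappa\ell)'\lesssim R\,t^{\kappa-1/2}(t-1)^{-1/2}\le R\,(t-1)^{\kappa-1}$. Integrating from $1$ gives $\ell\lesssim R$. Finally,

$$
\|\omega(t)\|_{[t]}\lesssim N(I_0+I_{2m})^{1/2}\le N\ell^m\lesssim R^{m+2}A.\qquad∎
$$

By (11), this proves (3).

## 5. Convergence

**Lemma 5.** *Let $1\le s<t$, $\|f\|_{[s]}<\infty$ and $\int f=0$. Then for $j=0,1,2$,*

$$
\|S_j(t-s)f\|_{[t]}\lesssim(s/t)^{1/2}\,\|f\|_{[s]} .
$$

*Proof.* Write $\tau=t-s$, $\lambda=(s/t)^{1/2}$, $k=k_j$ and $g=f\circ B_{-\tau}$. Then $S_j(\tau)f=k*g$. Since $B_\tau$ preserves area, $\int g=0$.

The weight $w=(1+\rho_t)^m$ satisfies $w(z+h)\le w(z)w(h)$. Since $\rho_t\lesssim|\cdot|_t\le|\cdot|_\tau$, (8) gives $\|wk\|_1\lesssim1$. By Young's inequality,

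$$
\|k*\psi\|_{[t]}\lesssim\|\psi\|_{[t]}\quad\text{for every }\psi.\tag{15}
$$

If $t\le2s$, then $\lambda\simeq1$ and $\|g\|_{[t]}\le2\|f\|_{[s]}$ by (13), so (15) proves the lemma.

Suppose $t>2s$. Then $1<t/2<\tau<t$, so $d_\tau\simeq t^2$ and $|\cdot|_\tau\simeq\rho_t$. By (8),

$$
\|k\|_{[t]}\lesssim1,\qquad\|h\cdot\nabla k\|_{[t]}\lesssim\rho_t(h).
$$

Let $D=\{\rho_t\le1\}$. Translation by a vector of $D$ increases $\|\cdot\|_{[t]}$ by a factor of at most $2^m$. Integrating along the segment from $0$ to $h$ therefore gives

$$
\|k(\cdot-h)-k\|_{[t]}\lesssim\rho_t(h)\qquad(h\in D).
$$

Because $\int g=0$,

$$
k*g=\int_D\big(k(\cdot-h)-k\big)g(h)\,dh-k\int_{D^c}g+k*(g\mathbf 1_{D^c}).
$$

The first two terms have norm $\lesssim\|\rho_tg\|_1$. By (15), the third has norm $\lesssim t\|\rho_t^mg\|_2$. Now use (13), the identity $t=\lambda^{-2}s$, and then (12) and $m\ge3$:

$$
\|k*g\|_{[t]}\lesssim\lambda\,\|\rho_sf\|_1+\lambda^{m-2}\,s\,\|\rho_s^mf\|_2\lesssim\lambda\,\|f\|_{[s]}.\qquad∎
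$$

**Proof of (4).** By (6) and (10),

$$
\omega(t)-MG_t=S(t-1)\big(\omega(1)-MG_1\big)-\int_1^tS(t-s)\operatorname{div}(u\omega)(s)\,ds .
$$

The function $\omega(1)-MG_1$ has integral zero, and $\|\omega(1)-MG_1\|_{[1]}\lesssim A$. Both components of $u\omega$ also have integral zero, since $K$ is odd:

$$
\int u\,\omega\,dz=\iint K(z-z')\,\omega(z')\,\omega(z)\,dz'\,dz=0 .
$$

So, by (7), Lemma 5 applies to every term. Together with Lemma 4 and the second bound in (14), it gives

$$
\begin{aligned}
\|\omega(t)-MG_t\|_{[t]}
&\lesssim t^{-1/2}A+\int_1^t(t-s)^{-1/2}\Big(\frac st\Big)^{1/2}\|u(s)\|_\infty\,\|\omega(s)\|_{[s]}\,ds\\
&\lesssim t^{-1/2}A+t^{-1/2}R^{m+5}A\int_1^t\frac{ds}{\sqrt{(t-s)(s-1)}} .
\end{aligned}
$$

The last integral equals $\pi$. By (11), this proves (4). Theorem 1, and hence Theorem A, follow. ∎

**Remark.** The rate $t^{-1/2}$ cannot be improved. For Schwartz solutions, $\int y\,\omega$ is conserved because $\int u\omega=0$. Since $\int y\,G_t=0$ and $|y|\le t^{1/2}\rho_t$, (12) gives

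$$
\|\omega(t)-MG_t\|_{[t]}\gtrsim t^{-1/2}\Big|\int y\,\omega(1)\Big|.
$$

**Proof of Theorem 2.** For Schwartz data, (10), (9) with $p=1$, and (14) give

$$
\|\omega(t)-S(t-1)\omega(1)\|_1\lesssim R^4\int_1^t\frac{ds}{\sqrt{(t-s)\,s\,(s-1)}}\lesssim R^4\,\frac{\log(1+t)}{\sqrt t}.
$$

The right side depends on the data only through $\|\omega(1)\|_1$. By approximation and Fatou's lemma, the bound holds for all $\omega(1)\in L^1\cap L^{4/3}$.

The linear maps $f\mapsto S(t-1)f-(\int f)G_t$ have norm at most $2$ on $L^1$. For Schwartz $f$ their values tend to $0$ in $L^1$, by Lemma 5 and (12) with $m=3$. By density the same holds for every $f\in L^1$. Hence $\|\Omega(t)-MG\|_{L^1}=\|\omega(t)-MG_t\|_1\to0$. ∎

## Appendix. The Cauchy problem

For completeness we prove the qualitative facts used above.

*For each $\omega(1)\in L^{4/3}$ there is a unique solution in $C([1,\infty);L^{4/3})$. It depends continuously on $\omega(1)$, locally uniformly in time. Schwartz data give classical solutions with values in the Schwartz class.*

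We use the singular Gronwall inequality [H, Lemma 7.1.1]. It states that if $b\ge0$ is bounded on $[1,T]$, $0\le\theta<1$, and $b(t)\le b_0+L\int_1^t(t-s)^{-\theta}b(s)\,ds$, then $b\le C(L,T,\theta)\,b_0$.

*Schwartz data.* The norms

$$
P_n(f)=\sum_{|\alpha|\le n}\big\|(1+|z|)^{n-|\alpha|}\partial^\alpha f\big\|_{L^1\cap L^4},\qquad n\ge0,
$$

define the Schwartz class. By (8), the operators $S_j(\tau)$ are bounded for each $P_n$, uniformly for bounded $\tau$. Leibniz's rule and (5) give

$$
P_n\big((K*f)g\big)\le C_nP_n(f)P_n(g)\quad(n\ge0),\qquad
P_n\big((K*f)f\big)\le C_nP_{n-1}(f)P_n(f)\quad(n\ge1).
$$

By (7) and the first inequality, the contraction principle solves (10) in each norm $P_n$, for a time depending only on $n$ and $P_n(\omega(1))$. By the second inequality, Gronwall's inequality and induction, every $P_n(\omega)$ stays bounded on any bounded interval on which $P_0(\omega)$ does. On such an interval the solution is Schwartz and classical.

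Multiplying (1) by $\Phi'(\omega)$, with $\Phi$ smooth and convex and $\Phi(0)=0$, shows that $\int\Phi(\omega)$ is nonincreasing. By approximation, so are the $L^p$ norms. Thus $P_0(\omega)$ is nonincreasing, and the solution is global.

*General data.* The Hardy–Littlewood–Sobolev inequality gives $\|K*f\|_4\lesssim\|f\|_{4/3}$. Since $\|k_j\|_{4/3}\lesssim\tau^{-1/4}$, (7) yields

$$
\big\|S(\tau)\operatorname{div}\big((K*f)g\big)\big\|_{4/3}\lesssim\tau^{-3/4}\|f\|_{4/3}\|g\|_{4/3}.
$$

By Gronwall's inequality, two solutions bounded by $L$ in $L^{4/3}$ on $[1,T]$ satisfy

$$
\sup_{1\le t\le T}\|\omega(t)-\tilde\omega(t)\|_{4/3}\le C(L,T)\,\|\omega(1)-\tilde\omega(1)\|_{4/3}.
$$

This proves uniqueness. Since Schwartz solutions have nonincreasing $L^{4/3}$ norm, it also gives global existence and continuous dependence by density. ∎
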